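# The slowest disperser need not win

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $N$ logistic competitors that differ only in their dispersal rates, in a habitat that is constant in time. For $N=2$ the slower one wins, whether or not dispersal is symmetric. We show that this principle fails for every $N\ge3$ and every choice of rates. Given any set $S$ of at least three of the species, we construct a habitat with a stable periodic solution on which exactly the species in $S$ survive. In particular, three faster species can drive the slowest one to extinction.

The result holds for patch networks, for nonlocal dispersal, and for diffusion with drift. The dispersal kernel can be symmetric up to a factor $1+\varepsilon$. For patch networks we determine all possible sets of survivors and also obtain robust chaos. The exactly symmetric case remains open.

## 1. Introduction

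Let $0<d_1<\dots<d_N$. We study

$$
\partial_tu_i=d_i\mathcal Lu_i+u_i\Big(m-\sum_{j=1}^Nu_j\Big),\qquad i=1,\dots,N. \tag{1}
$$

The growth rate $m$ depends on location but not on time, and may change sign. The operator $\mathcal L$ is common to all species, conserves mass, and has one of three forms.

* **(P) Patches.** On a finite set, $(\mathcal Lu)_a=w_a^{-1}\sum_{c\ne a}q_{ac}(u_c-u_a)$. The volumes $w_a$ and the fluxes $q_{ac}$ from $c$ to $a$ are positive, and $\sum_cq_{ac}=\sum_cq_{ca}$.
* **(N) Nonlocal dispersal.** On $[0,1]$, $\mathcal Lu=\int_0^1J(\cdot,y)u(y)\,dy-u$. The kernel is smooth and positive, and $\int J\,dx=\int J\,dy=1$.
* **(D) Diffusion with drift.** On a smooth bounded domain $\Omega\subset\mathbb R^3$, $\mathcal Lu=\nabla\cdot(\nabla u-\mathbf bu)$, with $\mathbf b\in C_c^\infty(\Omega;\mathbb R^3)$ and Neumann boundary conditions.

### Previous results

Following Hastings [11], Dockery, Hutson, Mischaikow and Pernarowski [5] proved that the slower species wins when $\mathcal L=\Delta$, $m$ is nonconstant and $N=2$. They conjectured that the slowest wins for all $N$. Cantrell and Lam [3] proved this when the rates cluster near one or two values. Lam and Lou [18] proved it when all rates are large. The nonlocal version of the problem goes back to Hutson, Martinez, Mischaikow and Vickers [14].

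The mechanism behind the conjecture does not require symmetry. By the reduction principle of Karlin and Altenberg [1], the spectral bound $s(d\mathcal L+V)$ is nonincreasing in $d$ for a time-independent $V$. In (P) it is strictly decreasing unless $V$ is constant [4]. So for nonconstant $m$ there is no coexistence equilibrium, and a slower species can invade any faster resident. That the slower of two species wins under asymmetric dispersal was proved by Kirkland, Li and Schreiber [17] in discrete time, and by Chen, Shi, Shuai and Wu [4] in continuous time.

The previously known exceptions for (1) require $m$ to vary in time [2, 15]. Invasion is then governed by time-periodic principal eigenvalues, whose dependence on frequency and dispersal was studied for nonlocal operators by Su, Li, Lou and Yang [21]. We show that three competitors can generate the necessary time dependence themselves.

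### New results

**Theorem 1.** *Let $0<d_1<\dots<d_N$ be arbitrary, let $S\subset\{1,\dots,N\}$ have at least three elements, and let $\varepsilon>0$. In each of the settings (P), (N), (D) there are $\mathcal L$ and a time-independent $m$ for which (1) has a nonconstant periodic solution with*

$$u_i>0\quad(i\in S),\qquad u_i\equiv0\quad(i\notin S).$$

*This solution is exponentially orbitally stable in the full $N$-species system. In (N) and (D), $m$ is smooth, and in (D) the domain may be prescribed. In (P) and (N) one can require, respectively,*

$$q_{ac}\le(1+\varepsilon)q_{ca}\ \text{ for all }a\ne c,\qquad J(x,y)\le(1+\varepsilon)J(y,x)\ \text{ for all }x,y.$$

For example, take $N=4$ and $S=\{2,3,4\}$. Then the slowest species dies out for a nonempty open set of positive initial data.

By a *hyperbolic attractor* we mean a compact, transitive, asymptotically stable hyperbolic set of a flow, containing no equilibrium.

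**Theorem 2.** *Let $\dot\zeta=g(t,\zeta)$ be a smooth $1$-periodic equation on $\mathbb R^{n_0}$ whose flow on $(\mathbb R/\mathbb Z)\times\mathbb R^{n_0}$ has a hyperbolic attractor $\mathcal A$. In setting (P), Theorem 1 holds with the periodic orbit replaced by a hyperbolic attractor orbit equivalent to $\mathcal A$.*

Taking a suspended Plykin attractor gives chaotic coexistence that survives all small changes of the parameters.

Call a nonempty set $S$ a *survivor set* if (1) has a compact, asymptotically stable invariant set on which the species in $S$ are positive and the others vanish.

**Corollary 3.** *Fix any $0<d_1<\dots<d_N$. A set $S$ is a survivor set of some model (P) with nonconstant $m$ if and only if $S=\{1\}$ or $|S|\ge3$.*

To my knowledge, these are the first counterexamples to the slowest-wins principle for an autonomous system of the form (1).

**What is not proved.** The construction needs a net circulation of individuals. It does not settle the case of exact detailed balance, which includes the original conjecture of [5], where $\mathbf b=0$. It does show that in (P) and (N) no positive tolerance on detailed balance suffices uniformly over habitats. The habitats come from successive limits, and we give no bounds on their size or coefficients.

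### Outline

We build the habitat as a circuit (§3). If pure sources of three species are available, a circuit can simulate any differential equation, in particular a clock (§4).

Different species cross a chain of patches at different speeds. A resonance then lets two oscillating species amplify a chosen third one exponentially more than all the others (§5). The amplified streams supply the sources that the clock needs, which closes the loop (§6). In §7 we pass to continuous habitats.

Theorem 2 is in the spirit of Smale's theorem on general competitive systems [20]. Here, however, the interaction is fixed and only the habitat is chosen.

## 2. Perturbation tools

Fix the rates and $S$. Put $\beta_i=1/d_i$, and let $e_i$ be the standard basis of $\mathbb R^N$.

In the systems we construct, each coordinate belongs to one species. The subspace $Z_S$ on which the species outside $S$ vanish is always invariant. An *$S$-attractor* is a hyperbolic attractor of the full system that lies in $Z_S$ and on which all coordinates of species in $S$ are positive. An *$S$-cycle* is an $S$-attractor that is a periodic orbit. A *copy* of an attractor is an orbit equivalent hyperbolic attractor.

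We use three standard facts about smooth ordinary differential equations.

**(F1) Structural stability** [8]. A hyperbolic attractor has a unique nearby continuation under a $C^1$-small perturbation, and this continuation is a copy.

**(F2) Fast variables** [7]. Consider

$$\dot y=g(y,z,\lambda),\qquad \tau_a\dot z^a=f^a(y,z^1,\dots,z^a,\lambda),\quad a=1,\dots,p.$$

Suppose that at $\lambda=0$ the equations $f^a=0$ have a smooth solution $z=Z(y)$ along which each $\partial f^a/\partial z^a$ is Hurwitz. Suppose also that $\dot y=g(y,Z(y),0)$ has a hyperbolic attractor. Let $\lambda\to0$ and $\tau_a\to0$, with each ratio $\tau_a/\tau_c$ constant or tending to $0$ or $\infty$. Then the full system eventually has a copy of the attractor, near its lift to the graph of $Z$.

For one fast scale this is Fenichel's theorem followed by (F1). For several scales, eliminate the fastest group first, treating the ratios of the scales as parameters. In the limit the remaining system is again triangular, with the same diagonal blocks, so the argument can be repeated.

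**(F3) Averaging** [19]. Consider $\dot x=f(x,Y)$, $\dot Y=\epsilon g(x,Y)$. Suppose that for frozen $Y$ near $Y^*$ the first equation has a smooth family of attracting hyperbolic periodic orbits. Let $\bar g(Y)$ be the mean of $g$ over the orbit. If $\bar g(Y^*)=0$ and $D\bar g(Y^*)$ is Hurwitz, then for small $\epsilon>0$ the full system has an attracting hyperbolic periodic orbit. As $\epsilon\to0$, it tends to the frozen orbit at $Y^*$.

Indeed, the cylinder of frozen orbits persists [6]. If $T(Y)$ is the period, the return map on the cylinder is $Y\mapsto Y+\epsilon T(Y)\bar g(Y)+O_{C^1}(\epsilon^2)$.

Each of these facts also applies to the restriction of the system to $Z_S$. By uniqueness of the continuation, an attractor in $Z_S$ stays in $Z_S$. Positivity of the other coordinates is an open condition. Hence all three operations preserve $S$-attractors.

## 3. Circuits

A *stream* is a vector in $\mathbb R^N$. A *cell* with parameters $j\in S$, $r\in\mathbb R$, $b\ge0$ maps an input stream $x$ to the stream $z$ defined by

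$$z_i=\frac{x_i}{1-\beta_iv},\qquad v=r-bz_j. \tag{2}$$

If $b>0$, we require $x_j>0$ and take the unique solution with $v<d_j$. A cell is used only on the open set where $v<d_1$. There it is smooth and preserves the sign of each component. Its output is an equilibrium of

$$\tau\beta_i\dot z_i=x_i-z_i+\beta_i(r-bz_j)z_i. \tag{3}$$

The eigenvalues at this equilibrium are $(v-d_i)/\tau$ for $i\ne j$ and $(v-d_j-bz_j)/\tau$. All are negative.

A map from several streams to one stream is *elementary* if it is a finite composition of cells and convex combinations with constant weights. A smooth map on an open set is *admissible* if on each compact subset it is a $C^1$ limit of elementary maps. Admissible maps are closed under composition, convex combination, and local $C^1$ convergence to a smooth limit.

**Lemma 4.** *For $s\in\mathbb R$, $j\in S$ and $\mu>0$, the zero map and the following maps are admissible:*

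$$
\begin{aligned}
E_s(x)_i&=e^{\beta_is}x_i,\\
G_j(x)_i&=x_i\,x_j^{-d_j/d_i}&&(x_j>0),\\
H_{j,\mu}(x)_i&=\frac{x_i}{1+(d_j/d_i)(x_j/\mu-1)}&&(x_j>\mu).
\end{aligned}
$$

We call $G_j$ a *gate*. It sets the $j$th component equal to $1$.

*Proof.* A chain of $M$ cells with $b=0$ and $r=s/M$ converges to $E_s$ as $M\to\infty$. Letting $s\to-\infty$ gives the zero map.

For $s>0$, a chain of $M$ cells with $r=b=s/M$ is the implicit Euler scheme for $z_i'=\beta_i(1-z_j)z_i$. It converges locally in $C^1$ to the time-$s$ map. That map satisfies

$$z_i(s)=x_i\big(z_j(s)/x_j\big)^{d_j/d_i}.$$

As $s\to\infty$, the logistic solution $z_j(s)$ tends to $1$ locally in $C^1$ with respect to $x_j$. This gives $G_j$.

Finally, take $r=b\mu$. Then (2) reads $v/b+x_j/(1-\beta_jv)=\mu$. As $b\to\infty$, the implicit function theorem gives $v\to d_j(1-x_j/\mu)<0$ locally in $C^1$. This gives $H_{j,\mu}$. ∎

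A *circuit* is a finite system of *tanks* $y^a\in\mathbb R^N$ satisfying

$$\tau_a\beta_i\dot y^a_i=F^a_i(y)-y^a_i, \tag{4}$$

where $\tau_a>0$ and the inflows $F^a$ are admissible.

**Proposition 5.** *If a circuit has an $S$-attractor, then some model (P) with $q_{ac}\le(1+\varepsilon)q_{ca}$ has a copy that is an $S$-attractor.*

*Proof.* **Step 1: finitely many cells.** By (F1), we may assume that the $F^a$ are elementary. On the attractor, all their internal streams have positive $S$-components. After a further small perturbation, we may therefore assume $b>0$ in every cell.

Call both tanks and cells *nodes*, and denote their states by $z^a$. The input of node $a$ is $\sum_cP_{ac}z^c$, where $P$ is row stochastic. The cells can be ordered so that each depends only on tanks and earlier cells.

**Step 2: equal competition.** Let $\Lambda$ be large and put $\kappa_i=e^{-\Lambda\beta_i^2}$. For a cell $a$ with parameters $(j,r,b)$, set

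$$r_a=r,\qquad s_a=2\Lambda\beta_j,\qquad \tau_a=be^{-\Lambda\beta_j^2}.$$

For a tank, keep $\tau_a$ and set $r_a=s_a=0$. Consider

$$\tau_a\beta_i\dot z_i^a=\sum_cP_{ac}z_i^c-z_i^a+\beta_iz_i^a\Big(r_a-\sum_h\tau_a\kappa_he^{\beta_hs_a}z_h^a\Big). \tag{5}$$

As $\Lambda\to\infty$, the coefficient $\tau_a\kappa_he^{\beta_hs_a}$ tends to $0$ for a tank. For a cell it equals $be^{-\Lambda(\beta_h-\beta_j)^2}$, which is $b$ when $h=j$ and tends to $0$ otherwise. So (5) is a perturbation of (3)–(4) covered by (F2). Fix $\Lambda$ so that (5) has a copy of the $S$-attractor.

In the variables $u^a_i=\kappa_ie^{\beta_is_a}z_i^a$, system (5) becomes

$$\dot u_i^a=\frac{d_i}{\tau_a}\Big(\sum_cP_{ac}E_{s_a-s_c}(u^c)_i-u_i^a\Big)+u_i^a\Big(\frac{r_a}{\tau_a}-\sum_hu_h^a\Big). \tag{6}$$

**Step 3: removing the maps $E_s$.** By (F1), replace each $E_s$ in (6) by a long chain of cells with $b=0$. By (F2), replace each of these cells, with input $x$, by a patch satisfying

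$$\tau\beta_i\dot u_i=x_i-u_i+\beta_iu_i\Big(r-\tau\sum_hu_h\Big),$$

with a common small $\tau$. The whole system now has the form (1), where $\mathcal L$ is a matrix $B$ with zero row sums and nonnegative off-diagonal entries.

By (F1), make all off-diagonal entries positive while keeping the row sums zero. Let $w$ be a positive left null vector of $B$, and put $q_{ac}=w_aB_{ac}$. This is a model (P).

**Step 4: almost symmetric fluxes.** Replace each flux $q=q_{ac}$ by a path of $M$ links from $c$ to $a$. Its interior patches are new, and have volume $\delta$ and $m=0$. Each link carries flux $(1+\varepsilon)q/\varepsilon$ forwards and $q/\varepsilon$ backwards. The balance condition in (P) still holds.

As $\delta\to0$, the new patches are fast variables. Their limiting equations are linear, with a Hurwitz tridiagonal matrix. At equilibrium, consecutive differences along the path have ratio $1+\varepsilon$. With $\vartheta=((1+\varepsilon)^M-1)^{-1}$, the path therefore contributes

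$$q(1+\vartheta)(u_c-u_a)\ \text{ to }w_a(\mathcal Lu)_a,\qquad q\vartheta(u_a-u_c)\ \text{ to }w_c(\mathcal Lu)_c.$$

Choose $M$ large by (F1), and then $\delta$ small by (F2). Finally, add the same small positive number to the fluxes between all pairs of patches. ∎

## 4. Computing with pure sources

Let $\sigma^0=(e_i)_{i\in S}$, a list of $|S|$ pure streams. Call a smooth map *computable* if it is locally a $C^1$ limit of maps $y\mapsto F(y,\sigma^0)$ with $F$ elementary. Computable maps include the admissible ones and have the same closure properties. Fix $o\in S$.

**Lemma 6.** *If $f_k$, $k\in S$, are smooth positive functions on $(0,\infty)^p$, then*

$$(y^1,\dots,y^p)\longmapsto\sum_{k\in S}f_k(y^1_o,\dots,y^p_o)\,e_k$$

*is computable on the set where all $y^a_o>0$.*

*Proof.* A pure stream $fe_k$ can be multiplied by any positive constant, using $E_s$. Any stream can be multiplied by a constant in $(0,1)$, by mixing it with zero.

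Let $j\ne k$ belong to $S$. Let $C\to\infty$ in

$$C^{-1}G_j(\tfrac12x+Ce_k)\qquad\text{and}\qquad C^{-1}H_{j,\mu}(\tfrac12x+Ce_k).$$

The limits are

$$(x_j/2)^{-d_j/d_k}e_k\qquad\text{and}\qquad\Big(1+\frac{d_j}{d_k}\Big(\frac{x_j}{2\mu}-1\Big)\Big)^{-1}e_k.$$

Rescale both, and let $\mu\to0$ in the second. This shows that

$$x\mapsto x_j^{-d_j/d_k}e_k\qquad\text{and}\qquad x\mapsto x_j^{-1}e_k \tag{7}$$

are computable on $\{x_j>0\}$. Since $|S|\ge3$, we can take two reciprocals through a third species. Hence $x\mapsto x_je_k$ is computable for all $j,k\in S$, and a number can be copied from any species in $S$ to any other.

Let $\mathcal F$ be the set of smooth positive functions $f(\xi)$, with $\xi=(y_o^1,\dots,y_o^p)$, for which $fe_o$ is computable. It contains the positive constants and the coordinates. It is closed under positive linear combinations and under local $C^1$ convergence to a smooth positive limit. By (7) and copying, it is also closed under $f\mapsto1/f$ and under $f\mapsto f^\lambda$ for some fixed $\lambda=d_j/d_k>1$.

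For $\alpha\in(0,\infty)^p$, it follows that $\mathcal F$ contains both

$$\phi_\alpha=\frac1{1+\alpha\cdot\xi}\qquad\text{and}\qquad1-\phi_\alpha=\frac1{1+(\alpha\cdot\xi)^{-1}}.$$

So if $h$ is a finite real linear combination of the $\phi_\alpha$, then $1+h/R\in\mathcal F$ for large $R$. Take $R=\lambda^n$ and let $n\to\infty$ in $(1+h/R)^R$. This gives $e^h\in\mathcal F$.

On a compact box, the $C^1$-closed span of the $\phi_\alpha$ contains all their $\alpha$-derivatives. Letting $\alpha\to0$ shows that it contains all monomials. It therefore contains every smooth function, and so $\mathcal F$ contains every smooth positive function. Copying and mixing complete the proof. ∎

**Simulating a vector field.** Let $g$ be a smooth vector field with compact support in $(0,\infty)^p$. Take $p$ tanks with a common small time constant $\tau$ and with inflows

$$\big(\xi_a+\tau\beta_og_a(\xi)\big)e_o+\sum_{k\in S\setminus\{o\}}e_k,\qquad \xi_a=y^a_o. \tag{8}$$

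These inflows are computable by Lemma 6. They give $\dot\xi=g(\xi)$. Every other coordinate relaxes exponentially, to $1$ for species in $S$ and to $0$ otherwise.

**The clock.** Choose a planar field $g_0$ with an attracting hyperbolic circular orbit of period $1$ in the positive quadrant. Simulate it with two tanks $y^1,y^2$. Approximate their inflows, and also the stream $\xi_1\sum_{k\in S}e_k$, by elementary maps

$$F^1(y^1,y^2,\sigma),\qquad F^2(y^1,y^2,\sigma),\qquad X(y^1,y^2,\sigma)$$

evaluated at $\sigma=\sigma^0$. We fix these three maps and now let $\sigma$ vary.

If the approximations are close enough, then for $\sigma$ near $\sigma^0$ the clock has an attracting hyperbolic periodic orbit. The orbit and its period $T(\sigma)$ depend smoothly on $\sigma$. Along it, the $S$-components of $X$ are positive.

Moreover, at $\sigma^0$ the function $G_j(X)_k$ is nonconstant in time for all distinct $j,k\in S$. This holds because it is close to $\xi_1^{1-d_j/d_k}$.

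## 5. Amplifying one species

The next proposition is the central step.

**Proposition 7.** *Fix $i\in S$. There is $\gamma>0$ with the following property. For every large $n$ there is a finite chain of tanks and gates, fed by the clock stream $X$, whose periodic output has positive $S$-components and whose time mean $K(\sigma)\in\mathbb R^N$ satisfies*

$$K_i\ge e^{\gamma n},\qquad |\partial_\sigma\log K_i|+\sum_{h\ne i}\big(|K_h|+|\partial_\sigma K_h|\big)\le e^{o(n)}, \tag{9}$$

*uniformly for $|\sigma-\sigma^0|\le n^{-2}$.*

*Proof.* Choose distinct $j,k\in S\setminus\{i\}$ and begin with $x=G_j(X)$. Then $x_j=1$ and $x_k=e^{\beta_k\phi(t)}$, where $\phi$ is periodic and is nonconstant at $\sigma^0$.

**An exact formula.** For the moment, allow the delays

$$(D_\ell x)_h(t)=x_h(t-\beta_h\ell).$$

For $\ell,\ell'>0$, let $R=G_jD_{\ell'}G_kD_\ell$ and $\theta=\beta_k\ell+\beta_j\ell'$. The $h$th component of $D_{\ell'}G_kD_\ell x$ is

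$$x_h\big(t-\beta_h(\ell+\ell')\big)\,e^{-\beta_h\phi(t-\beta_k\ell-\beta_h\ell')}.$$

For $h=j$ this equals $e^{-\beta_j\phi(t-\theta)}$. So the last gate multiplies the $h$th component by $e^{\beta_h\phi(t-\theta)}$. Therefore

$$(Rx)_h(t+\theta)=x_h(t-\rho_h)\,e^{\beta_h\psi_h(t)},$$

where

$$\rho_h=(\beta_h-\beta_k)\ell+(\beta_h-\beta_j)\ell',\qquad \psi_h(t)=\phi(t)-\phi\big(t-(\beta_h-\beta_j)\ell'\big).$$

For $h=j$ and $h=k$, the right side is exactly $x_h(t)$. Thus the two species that operate the gates are reproduced, up to the common time shift $\theta$. Iterating gives

$$(R^nx)_h(t+n\theta)=x_h(t-n\rho_h)\exp\Big(\beta_h\sum_{l=0}^{n-1}\psi_h(t-l\rho_h)\Big). \tag{10}$$

**Resonance.** Put $T_0=T(\sigma^0)$. The linear form $\rho_i$ in $(\ell,\ell')$ is nonzero. So there is a segment in the open positive quadrant on which $\rho_i$ equals a fixed integer multiple of $T_0$.

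For $h\ne i$, the forms $\rho_h$ and $\rho_i$ have determinant $(\beta_h-\beta_i)(\beta_k-\beta_j)\ne0$. Hence $\rho_h$ is nonconstant on the segment. So is $\ell'$, because $\beta_i\ne\beta_k$. Avoiding countably many points, choose $(\ell,\ell')$ on the segment so that

$$\rho_h/T_0\notin\mathbb Q\quad(h\ne i),\qquad(\beta_i-\beta_j)\ell'/T_0\notin\mathbb Q.$$

Take $\sigma=\sigma^0$. Each $\psi_h$ is continuous and has mean zero. For $h\ne i$, unique ergodicity of irrational rotations shows that the sum in (10) is $o(n)$, uniformly in $t$.

For $h=i$ the sum equals $n\psi_i(t)$. The nonconstant function $\phi$ cannot be invariant under an irrational rotation, so $\psi_i\not\equiv0$. Since $\psi_i$ has mean zero, it exceeds a positive constant on some interval. Hence $K_i(\sigma^0)$ grows exponentially in $n$.

**Dependence on $\sigma$.** Use the phase $s=t/T(\sigma)$. Each term of the sum in (10) is a difference of two expressions $\Phi(s-c/T(\sigma),\sigma)$. Here $\Phi$ is a fixed smooth function, $1$-periodic in its first variable, and $c=O(n)$.

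The $\sigma$-derivative of the whole sum is therefore $O(n^2)$. On $|\sigma-\sigma^0|\le n^{-2}$, the sum changes by $O(1)$. The prefactor in (10) is bounded and has $\sigma$-derivative $O(n)$. For $h=i$ it is also bounded away from zero. Integration in $s$ gives (9), with $|\partial_\sigma\log K_i|=O(n^2)$.

**Replacing delays by tanks.** Fix $n$. Replace each $D_\ell$ by $M$ tanks in series, each with time constant $\ell/M$, and do the same for $D_{\ell'}$. The periodic response of such a series to $x_h$ is $\mathbb E\,x_h(t-Z)$. Here $Z$ has the gamma distribution with mean $\beta_h\ell$ and variance $(\beta_h\ell)^2/M$.

On $C^1$ functions of $(s,\sigma)$, these operators are uniformly bounded and converge strongly to the delay as $M\to\infty$. The gates act continuously on such functions. So the output of the whole chain converges in $C^1$, and (9) holds for large $M$ after decreasing $\gamma$. Tanks and gates preserve positivity. ∎

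## 6. Closing the loop

For each $i\in S$, attach the chain of Proposition 7 to the clock. Use a common $n$ and a common $\gamma$. Let $O^i$ be the output of the $i$th chain and $K^i(\sigma)$ its mean.

Feed $O^i$ into a further tank $Y^i$ with a large time constant $W$. Use the gated contents of these tanks as the sources:

$$W\beta_h\dot Y^i_h=O^i_h-Y^i_h,\qquad \sigma=G(Y):=\big(G_i(Y^i)\big)_{i\in S}. \tag{11}$$

The clock, the chains and (11) together form a circuit in the sense of (4). It has no external source.

**Proposition 8.** *For large $n$, and then large $W$, this circuit has an $S$-cycle.*

*Proof.* Put $K=(K^i)_{i\in S}$ and $\Psi=G\circ K$. Then

$$\Psi^i_i=1,\qquad\Psi^i_h=K^i_h\,(K^i_i)^{-d_i/d_h}\quad(h\ne i).$$

Let $\gamma'=\gamma d_1/d_N$. By (9),

$$|\Psi-\sigma^0|+|D\Psi|\le e^{-\gamma'n+o(n)}\qquad\text{on }|\sigma-\sigma^0|\le n^{-2}.$$

For large $n$, $\Psi$ is a contraction of this ball into its interior. It preserves $Z_S$, so its fixed point $\sigma^*$ lies in $Z_S$. The point $Y^*=K(\sigma^*)$ also lies in $Z_S$, and its $S$-components are positive.

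Freeze $Y$ near $Y^*$. The clock then has an attracting hyperbolic periodic orbit. Each tank in a chain is a stable linear equation driven by earlier variables. So the clock and the chains together have a smooth family of attracting hyperbolic periodic orbits.

In the time $t/W$, the averaged form of (11) is

$$\beta_h\dot Y^i_h=K^i_h(G(Y))-Y^i_h. \tag{12}$$

It has the equilibrium $Y^*$. Divide each coordinate $Y^i_i$ by its equilibrium value, and leave the other coordinates unchanged. In these coordinates, (9) gives

$$\|DK(\sigma^*)\|\le e^{o(n)},\qquad\|DG(Y^*)\|\le e^{-\gamma'n+o(n)}.$$

The Jacobian of (12) therefore tends to the diagonal matrix with entries $-d_h$. It is Hurwitz for large $n$, and (F3) applies. ∎

Propositions 5 and 8 prove **Theorem 1 in setting (P)**.

**Proof of Theorem 2.** Translate $\zeta$ so that its coordinates are positive on $\mathcal A$. Near the circular orbit of $g_0$, choose an angular coordinate $\vartheta(\xi)\in\mathbb R/\mathbb Z$ with $\dot\vartheta=1$ on the orbit. The system

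$$\dot\xi=g_0(\xi),\qquad\dot\zeta=g(\vartheta(\xi),\zeta)$$

has a copy of $\mathcal A$. After a cutoff, simulate the second equation by $n_0$ further tanks as in (8). These tanks do not feed the clock or the chains. Choose all elementary approximations before choosing $n$, close enough that the copy persists at $\sigma=\sigma^0$.

Let $\Gamma$ be the cycle of Proposition 8. Take $n$ large and then $W$ large. Along $\Gamma$, the forcing $(y^1,y^2,\sigma)$ of the new tanks is then arbitrarily $C^1$-close, as a function of phase, to the forcing at $\sigma=\sigma^0$. The periods are close as well.

By (F1), the flow on the invariant manifold consisting of $\Gamma$ and the new tank variables has a copy of $\mathcal A$. The full system is triangular, and the directions transverse to this manifold contract exponentially. So the copy is an $S$-attractor of the full circuit. Apply Proposition 5. ∎

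**Proof of Corollary 3.** Theorem 1 realises every $S$ with $|S|\ge3$. The function $m$ constructed there is nonconstant: it vanishes on the tanks, and it must be positive somewhere for any species to survive. For any positive nonconstant $m$, the strict reduction principle makes the equilibrium of species $1$ linearly stable. This realises $S=\{1\}$.

Conversely, let $m$ be nonconstant. If species $j$ has a positive equilibrium $\theta_j$, then $\theta_j$ attracts all positive solutions of the one-species equation, and $m-\theta_j$ is nonconstant. So for $i<j$,

$$s(d_i\mathcal L+m-\theta_j)>s(d_j\mathcal L+m-\theta_j)=0.$$

This excludes $S=\{j\}$ for $j>1$.

Now consider two species $i<j$. If $j$ has no positive equilibrium, it dies out by comparison. Otherwise its equilibrium can be invaded by $i$, and there is no coexistence equilibrium. It then dies out by the two-species exclusion theorem [4, 13]. This excludes $|S|=2$. ∎

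## 7. Continuous habitats

Fix a model (P) with an $S$-cycle. Denote its dispersal matrix by $B$ and its growth rates by $m_1,\dots,m_p$.

### 7.1 A transfer lemma

Let $\Omega_1,\dots,\Omega_p$ be disjoint subsets of a habitat $\Omega$. Let $\iota:\mathbb R^p\to C(\bar\Omega)$ be a positive linear map with $\iota\mathbf 1=1$ and $\iota y=y_a$ on $\Omega_a$. Let $(\pi f)_a$ be the mean of $f$ against a probability density on $\Omega_a$. Let $m$ be smooth and equal to $m_a$ on $\Omega_a$.

**Lemma 9.** *Let $B$ be any matrix for which (1), with growth rates $m_a$, has an $S$-cycle. Suppose that the operators $\mathcal L_\nu$ generate analytic contraction semigroups on $C(\bar\Omega)$ and that, as $\nu\to\infty$,*

$$\|e^{t\mathcal L_\nu}-\iota e^{tB}\pi\|\to0\quad\text{locally uniformly in }t>0. \tag{13}$$

*Suppose also that $\omega_\nu\to\omega$ in $C(\bar\Omega)$, with $\pi\omega=\mathbf 1$. Then for large $\nu$ the system*

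$$\partial_tz_i=d_i\mathcal L_\nu z_i+z_i\Big(m-\omega_\nu\sum_jz_j\Big) \tag{14}$$

*has a nonconstant, exponentially orbitally stable periodic solution. Its components are positive for $i\in S$ and zero otherwise.*

*Proof.* Let $\varphi^t$ be the patch flow and $y^*$ a point of its cycle, which has period $T$. Put $z^*=\iota y^*$ and $\Phi^t=\iota\varphi^t\pi$. Let $\Phi_\nu^t$ be the semiflow of (14).

By the assumptions on $\iota,\pi,m,\omega$, the function $\Phi^tz$ solves the variation of constants formula for (14) with $e^{t\mathcal L_\nu}$ replaced by $\iota e^{tB}\pi$ and $\omega_\nu$ by $\omega$. The error in (13) is bounded, so it also tends to zero in $L^1_{\rm loc}[0,\infty)$. Apply Gronwall's inequality to the equation and to its linearisation. This gives $\Phi_\nu^t\to\Phi^t$ in $C^1$ near $z^*$, uniformly for $t\in[T/2,2T]$.

The operator $D\Phi^T(z^*)$ has the simple eigenvalue $1$, with eigenvector $v=\partial_t\Phi^tz^*|_{t=T}$. The rest of its spectrum lies strictly inside the unit disc. Write the complementary spectral projection as $Qz=z-\lambda(z)v$.

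For $t$ near $T$ and large $\nu$, the map

$$\eta\mapsto Q\big(\Phi_\nu^t(z^*+\eta)-z^*\big)$$

is a uniform contraction, in an adapted norm, of a small ball in the range of $Q$. Its fixed point $\eta_\nu(t)$ is continuous in $t$ and lies in $Z_S$.

The functions $f_\nu(t)=\lambda\big(\Phi_\nu^t(z^*+\eta_\nu(t))-z^*\big)$ converge uniformly to the corresponding function $f$ for $\Phi^t$. We have $f(T)=0$ and $f'(T)=1$. Hence $f_\nu$ has a zero $T_\nu\to T$.

This gives a periodic solution in $Z_S$ close to $\iota\varphi^ty^*$. It is therefore nonconstant, and positive for $i\in S$. Its monodromy operator converges in norm to $D\Phi^T(z^*)$. So its multiplier $1$ is simple, and the remaining spectrum lies in a disc of radius less than $1$. This implies exponential orbital stability [12, §8.2]. ∎

### 7.2 Proof of Theorem 1 in setting (N)

Scale $w$ and $q$ together so that $\sum_a w_a=1$. Choose a smooth partition of unity $(\chi_a)$ on $[0,1]$ with $\chi_a=1$ on an interval $\Omega_a$. Choose smooth probability densities $\rho_a$ supported in $\Omega_a$. Put $\iota y=\sum_a y_a\chi_a$ and $(\pi f)_a=\int\rho_af$.

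For large $\nu$, the probability measure

$$d\mu_\nu=\Big[\nu^{-2}+\sum_a\Big(w_a-\nu^{-2}\int_0^1\chi_a\Big)\rho_a\Big]dx$$

has a smooth positive density, and $\int\chi_a\,d\mu_\nu=w_a$. Define

$$J_\nu(x,y)=\sum_{a,c}\chi_a(x)\,\frac{(I+B/\nu)_{ac}}{w_c}\,\chi_c(y).$$

This kernel is smooth and positive, and it has $\mu_\nu$-integral $1$ in each variable. For $a\ne c$ its coefficient is $q_{ac}/(\nu w_aw_c)$. Hence $J_\nu(x,y)\le(1+\varepsilon)J_\nu(y,x)$.

In operator norm,

$$\mathcal L_\nu f:=\nu\Big(\int J_\nu(\cdot,y)f(y)\,d\mu_\nu(y)-f\Big)=\big[\iota B\pi-\nu(I-\iota\pi)+O(\nu^{-1})\big]f.$$

Since $\pi\iota=I$, the first two terms generate the semigroup $\iota e^{tB}\pi+e^{-\nu t}(I-\iota\pi)$. Duhamel's formula gives (13). Apply Lemma 9 with $\omega_\nu=1$.

Finally, use $\mu_\nu([0,x])$ as the space coordinate, multiply time by $\nu$, and divide $z$ and $m$ by $\nu$. The result has the form (N). ∎

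### 7.3 Proof of Theorem 1 in setting (D)

**Geometry.** Scale $w$ and $q$ by a common small factor. Choose open balls $\Omega_a$ with disjoint closures in $\Omega$. Choose $\rho\in C_c^\infty(\Omega)$, nonnegative and positive exactly on these balls, with

$$\int_{\Omega_a}\rho=\int_{\Omega_a}\rho^2=w_a.$$

Translates and dilates of one normalised bump function achieve this. Put $(\pi f)_a=w_a^{-1}\int_{\Omega_a}\rho f$, so that $\pi\rho=\mathbf 1$.

The balanced flux $q$ is a sum of constant flows around directed cycles. Represent these cycles by disjoint smooth simple closed curves in $\Omega$. Each curve visits the corresponding balls in order, crosses their boundaries transversally, and avoids the other balls.

In a thin tube around each curve, take coordinates $(s,x')$ in which the boundary spheres are level sets of $s$. Write the volume element as $j\,ds\,dx'$. Put $\mathbf v=h(x')j^{-1}\partial_s$, where $h\ge0$ is smooth and compactly supported and $\int h$ is the flow around the cycle. Together these fields define a divergence-free $\mathbf v\in C_c^\infty(\Omega;\mathbb R^3)$ that carries total flux $q_{ac}$ from $\Omega_c$ to $\Omega_a$.

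For $\delta>0$, put

$$\mathcal E(f,g)=\int_\Omega\delta\,\nabla f\cdot\nabla g+(\mathbf v\cdot\nabla f)\,g.$$

Let $\iota y$ equal $y_a$ on $\Omega_a$ and solve $\delta\Delta f=\mathbf v\cdot\nabla f$ outside the balls, with Neumann conditions on $\partial\Omega$. This function is Lipschitz and lies between $\min y$ and $\max y$.

Choose $\chi_a\in C_c^\infty(\Omega)$ equal to $1$ near $\bar\Omega_a$ and to $0$ near the other balls. Define a matrix $B^\delta$ by

$$w_a(B^\delta y)_a=-\mathcal E(\iota y,\chi_a)=\int_\Omega(\iota y)\,(\delta\Delta\chi_a+\mathbf v\cdot\nabla\chi_a). \tag{15}$$

**Step 1: $B^\delta\to B$ as $\delta\to0$.** Consider a piece of tube running from $\Omega_c$ to the next ball. The function $e=\iota y-y_c$ vanishes at its entrance. Let $\eta\ge0$ be a smooth cutoff on this piece that vanishes near the side and the exit and satisfies $\mathbf v\cdot\nabla\eta\le0$. Testing the equation with $e\eta^2$ gives

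$$\tfrac12\int e^2\,|\mathbf v\cdot\nabla(\eta^2)|\le\delta\int e^2|\nabla\eta|^2=O(\delta).$$

The weight on the left can be made positive on any compact subset of the open piece on which $\mathbf v\ne0$. So $\iota y\to y_c$ in measure on the part of the piece where $\mathbf v\ne0$. The right side of (15) therefore tends to

$$\sum_cq_{ac}y_c-y_a\sum_cq_{ca}=w_a(By)_a.$$

By (F1), we may fix $\delta$ so that the patch system with matrix $B^\delta$ has an $S$-cycle.

**Step 2: convergence in $L^2$.** Put $\rho_\nu=\delta+\nu\rho$ and $\omega_\nu=\rho_\nu/\nu$, so that $\omega_\nu\to\rho$. With Neumann conditions, let

$$\mathcal L_\nu z=\omega_\nu^{-1}\big(\nabla\cdot(\rho_\nu\nabla z)-\mathbf v\cdot\nabla z\big).$$

We prove (13) with the matrix $B^\delta$. Take any sequence with $\|f_\nu\|_\infty\le1$ and $\pi f_\nu\to y^0$, and put $z_\nu(t)=e^{t\mathcal L_\nu}f_\nu$. It suffices to show that a subsequence converges to $\iota e^{tB^\delta}y^0$ in $C(\bar\Omega)$, locally uniformly in $t>0$.

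On $L^2(\omega_\nu dx)$, the form of $-\mathcal L_\nu$ is

$$\mathcal E_\nu(f,g)=\mathcal E(f,g)+\nu\int\rho\,\nabla f\cdot\nabla g.$$

For complex $f$, the real part of $\mathcal E_\nu(f,\bar f)$ is $\int\rho_\nu|\nabla f|^2$. The Poincaré inequality $\|f\|_2\le C(\|\nabla f\|_2+\|\sqrt\rho f\|_2)$ bounds the imaginary part by

$$C\int\big(\rho_\nu|\nabla f|^2+\omega_\nu|f|^2\big),$$

with $C$ independent of $\nu$. The forms are thus uniformly sectorial. On compact subsets of $t>0$, each time derivative of $z_\nu$ is therefore bounded in $L^2(\omega_\nu dx)$. Testing the equation and its time derivative then gives

$$\int\rho_\nu\big(|\nabla z_\nu|^2+|\nabla\dot z_\nu|^2\big)\le C.$$

So a subsequence converges to some $z$, strongly in $C_{\rm loc}((0,\infty);L^2)$ and weakly in $H^1$ at each time. The limit is constant on each ball. If $g\in H^1$ vanishes on the balls, then

$$\mathcal E(z_\nu,g)=-\int\omega_\nu\dot z_\nu g=O(\nu^{-1/2}).$$

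Hence $z(t)=\iota y(t)$ for some $y(t)\in\mathbb R^p$. Next,

$$\frac d{dt}\int\omega_\nu z_\nu\chi_a=\int z_\nu(\delta\Delta\chi_a+\mathbf v\cdot\nabla\chi_a).$$

Integrate this from time $0$ and pass to the limit, using $|z_\nu|\le1$ and (15). We obtain $y(t)=e^{tB^\delta}y^0$.

**Step 3: uniform convergence.** For $\kappa>0$, put $g=(z_\nu-z-\kappa)_+$ and $A_\kappa=\{g>0\}$. By Step 2, $|A_\kappa|\to0$, so we may assume $|A_\kappa|\le|\Omega|/2$. Then $\|g\|_6\le C\|\nabla g\|_2$. Since $\rho\nabla z=0$ and $z$ is Lipschitz,

$$
\begin{aligned}
\delta\|\nabla g\|_2^2&\le\mathcal E_\nu(z_\nu-z,g)=-\int\omega_\nu\dot z_\nu g-\mathcal E(z,g)\\
&\le C(\|g\|_2+\|\nabla g\|_1)\le C|A_\kappa|^{1/3}\|\nabla g\|_2.
\end{aligned}
$$

Thus $(\kappa'-\kappa)^6|A_{\kappa'}|\le C|A_\kappa|^2$ for $\kappa'>\kappa$, and the same holds with $\kappa$ replaced by any higher level. Stampacchia's iteration lemma [16, Ch. II, Lemma B.1] gives

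$$z_\nu-z\le\kappa+C|A_\kappa|^{1/6}.$$

The same argument applies to $z-z_\nu$. All constants are locally uniform in $t>0$, and $\kappa$ is arbitrary. This proves (13).

**Conclusion.** Apply Lemma 9 and set $u_i=\omega_\nu z_i$. Then (14) becomes

$$\partial_tu_i=\nu d_i\nabla\cdot(\nabla u_i-\mathbf bu_i)+u_i\Big(m-\sum_ju_j\Big),\qquad\mathbf b=\frac{\nabla\rho_\nu+\mathbf v}{\rho_\nu}\in C_c^\infty(\Omega;\mathbb R^3).$$

Multiplying time by $\nu$ and dividing $u$ and $m$ by $\nu$ gives (1) in setting (D). ∎

For further background on competitive exclusion by dispersal, see the survey [9]. For recent multi-species results with advection, see [10].
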